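\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amssymb, mathtools, xcolor, ytableau}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\lambda}
\newcommand{\lala}{\lambda\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[$t$-hooks of doubled distinct partitions]{On the normal limit law for $t$-hooks of doubled distinct partitions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cho, Kim, Kim, and Yee showed that the number of $t$-hooks of a random doubled distinct partition and the number of $t$-shifted hooks of a random strict partition obey normal limit laws, and they found the means and variances up to $O(n^{-1/2})$. We give a short, self-contained proof of these theorems. A double count on strict partitions yields a first-order functional equation, from which both generating functions follow for every $t$. One saddle point estimate then gives the limit laws, the means, and the variances together.
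\end{abstract}

\maketitle

\section{Introduction}

Let $\mu=(\mu_1\ge\mu_2\ge\cdots)$ be a partition, with size $|\mu|$ and conjugate $\mu'$. The box in row $i$ and column $j$ of its Young diagram has {\it hook length} $\mu_i+\mu'_j-i-j+1$. We fix an integer $t\ge1$ and write $n_t(\mu)$ for the number of boxes of hook length $t$, or {\it $t$-hooks}. The number of those with $j>i$ is written $\widehat n_t(\mu)$.

A partition $\la=(\la_1>\cdots>\la_\ell)$ with no repeated part is {\it strict}. Its {\it doubled distinct partition} $\lala$ has $\ell$ diagonal boxes, the $i$-th of which has $\la_i$ boxes to its right and $\la_i-1$ boxes below it. Thus $|\lala|=2|\la|$. The boxes above the diagonal form the shifted diagram of $\la$, and $\widehat n_t(\lala)$ is the number of {\it $t$-shifted hooks} of $\la$. In Figure~\ref{fig}, for instance, $n_1(\lala)=3$ and $\widehat n_1(\lala)=2$.

\begin{figure}[ht]
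\centering
\begin{ytableau}
8&*(gray!30)6&*(gray!30)5&*(gray!30)4&*(gray!30)1\\
6&4&*(gray!30)3&*(gray!30)2\\
5&3&2&*(gray!30)1\\
1
\end{ytableau}
\caption{Hook lengths of $\lala$ for $\la=(4,2,1)$, with the shifted diagram shaded}\label{fig}
\end{figure}

For a uniformly random partition of $n$, the statistic $n_t$ is asymptotically normal. This is due to Goh and Schmutz \cite{GS} for $t=1$ and to Griffin, Ono, and Tsai \cite{GOT} in general. Craig, Ono, and Singh \cite{COS} treated self-conjugate partitions, starting from a generating function of Amdeberhan, Andrews, Ono, and Singh \cite{AAOS}. Jouhet and Wahiche \cite{JW} found the generating function of $n_t$ over the doubled distinct partitions with no diagonal hook length divisible by $t$. Cho, Kim, Kim, and Yee \cite{CKKY} obtained the generating functions and the limit laws of $n_t$ and $\widehat n_t$ over all doubled distinct partitions. Our aim is to prove their results more simply.

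We identify a strict partition $\la$ with its set of parts, and put $\xi_j=1$ if $j\in\la$ and $\xi_j=0$ otherwise. In particular, $\xi_{t/2}=0$ for odd $t$. Write
\[
t=2m+1+\delta,\qquad\text{where $\delta=1$ for even $t$ and $\delta=0$ for odd $t$},
\]
and let
\[
r=r(\la):=\sum_{j\ge1}(1-\xi_j)\xi_{j+t}+\sum_{j=1}^{m}\xi_j\xi_{t-j}.
\]
Both hook counts are linear combinations of $r$, $\xi_t$, and $\xi_{t/2}$ (Lemma~\ref{lem:hooks}). For $\eps\in\{0,1\}$, we record these three statistics in the series
\[
G_\eps(w;q):=\sum_{\la\text{ strict}}(1-w^2)^{r+\eps\xi_t}(1+w)^{\xi_{t/2}}q^{|\la|}=:\sum_{n\ge0}g_\eps(n;w)q^n .
\]
With these weights the series is a single product. As usual, $(a;q)_\infty:=\prod_{k\ge0}(1-aq^k)$.

\begin{theorem}\label{thm:gen}
For $\eps\in\{0,1\}$,
\[
G_\eps(w;q)=(-q;q)_\infty\,(w^2q^t;q^t)_\infty^{m}\,(w^2q^{(2-\eps)t};q^{2t})_\infty\,(-wq^{t/2};-q^{t/2})_\infty^{\delta}.
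\]
\end{theorem}

\begin{remark}
The generating functions in \cite[Theorems 1.1 and 1.2]{CKKY} are linear combinations of these products; see Section~\ref{subsec:hookgen}. The case $t=\eps=1$ is Sylvester's refinement of Euler's theorem on odd and distinct parts \cite{Sy}.
\end{remark}

Now choose $\la$ uniformly among the strict partitions of $n$, so that $\lala$ is uniform among the doubled distinct partitions of $2n$. Set $N_{t,2n}:=n_t(\lala)$ and $\widehat N_{t,2n}:=\widehat n_t(\lala)$. We call a sequence $Y_n$ {\it asymptotically normal} if $(Y_n-\E Y_n)/\sqrt{\Var Y_n}$ tends in distribution to the standard normal law. The next two statements are Theorems 1.3 and 1.4 of \cite{CKKY}.

\begin{theorem}\label{thm:normal}
For every $t\ge1$, the sequence $N_{t,2n}$ is asymptotically normal, and
\begin{align*}
\E N_{t,2n}&=\frac{2\sqrt{3n}}{\pi}+\frac3{\pi^2}-\frac t2+\frac\delta4+O(n^{-1/2}),\\
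\Var N_{t,2n}&=\frac{2(\pi^2-6)}{\pi^3}\sqrt{3n}-\frac{36}{\pi^4}+\frac3{\pi^2}-\frac14-\frac\delta8+O(n^{-1/2}).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:shift}
For every $t\ge1$, the sequence $\widehat N_{t,2n}$ is asymptotically normal, and
\begin{align*}
\E\widehat N_{t,2n}&=\frac{\sqrt{3n}}{\pi}+\frac3{2\pi^2}-\frac t4+\frac14-\frac\delta8+O(n^{-1/2}),\\
\Var\widehat N_{t,2n}&=\frac{\pi^2-6}{2\pi^3}\sqrt{3n}-\frac9{\pi^4}+\frac3{4\pi^2}+\frac\delta{32}+O(n^{-1/2}).
\end{align*}
\end{theorem}

In \cite{CKKY}, the generating functions are built from the Littlewood decomposition, the enumeration of doubled distinct $t$-cores \cite{GKS}, Heine's transformation, and formulas from \cite{AAOS,Han}. We replace all of this by one double count. Its principle is the one used to count Boolean intervals of a distributive lattice from the top and from the bottom (see \cite{St1} and \cite[Chapter 3]{St2}). We combine it with a comparison of addable and removable hooks, of the kind studied by Bessenrodt \cite{Be1,Be2}.

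The analysis in \cite{CKKY} uses expansions at all roots of unity and a Farey dissection, followed by a separate application of Wright's circle method for the moments. We return to the saddle point method of \cite{GOT,COS}, but keep the variable $x$ that marks hooks in a small complex disc about $1$, as in Hwang's quasi-powers method \cite{Hw}. Because the disc is small, a crude bound suffices away from $q=1$. Because $x$ is complex, the estimate can be differentiated, which gives the moments. The auxiliary coefficient estimates in \cite{CKKY} are stated on an explicit real interval of $x$; we neither need nor recover that range.

Section~\ref{sec:prelim} contains two standard lemmas, with proofs. Theorem~\ref{thm:gen} is proved in Section~\ref{sec:gen}. We estimate $G_\eps$ in Section~\ref{sec:asym} and its coefficients in Section~\ref{sec:coeff}, and we deduce Theorems~\ref{thm:normal} and~\ref{thm:shift} in Section~\ref{sec:normal}.

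\section{Preliminaries}\label{sec:prelim}

\subsection{Hooks and parts}

The first formula below is the classical description of shifted hooks as bars \cite{Ol}. The relation between the two formulas is \cite[Proposition 3.2]{CKKY}.

\begin{lemma}\label{lem:hooks}
For every strict partition $\la$,
\[
\widehat n_t(\lala)=r+\xi_t\qquad\text{and}\qquad n_t(\lala)=2r+\xi_t+\xi_{t/2}.
\]
\end{lemma}

\begin{proof}
Let $\mu=\lala$, and put $b_i=\mu_i-i$ and $c_j=j-1-\mu'_j$ for all $i,j\ge1$. When the unit steps of the boundary path of $\mu$ are numbered consecutively from southwest to northeast, $b_i$ labels the end of row $i$ and $c_j$ labels the bottom of column $j$. Hence the increasing sequence $(c_j)$ lists the complement of $B:=\{b_i\}$ in $\mathbb Z$ (cf.\ \cite[Chapter I, (1.7)]{Mac}). The difference $b_i-c_j$ is the hook length of $(i,j)$ if this box lies in $\mu$, and is negative otherwise. So the $t$-hooks correspond to the integers $b\in B$ with $b-t\notin B$.

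We have $b_i=\la_i=-c_i$ for $i\le\ell$, and $b_i<0\le c_i$ for $i>\ell$. It follows that a box $(i,j)$ of $\mu$ has $j>i$ exactly when $b_i+c_j>0$. For a $t$-hook this says $b>t/2$. It also follows that $0\notin B$ and that, for $j\ge1$,
\[
j\in B\iff j\in\la\iff -j\notin B .
\]
The indicator of the condition ``$b\in B$ and $b-t\notin B$'' is therefore
\[
\begin{cases}
(1-\xi_j)\xi_{j+t}&\text{if $b=j+t$ or $b=-j$, with $j\ge1$},\\
\xi_b\,\xi_{t-b}&\text{if $0<b<t$},\\
\xi_t&\text{if $b=t$},\\
0&\text{if $b=0$}.
\end{cases}
\]
Summing over $b>t/2$, and over all $b$, gives the two formulas.
\end{proof}

\subsection{Products near \texorpdfstring{$q=1$}{q=1}}

Let $\Li_2(X):=\sum_{k\ge1}X^k/k^2$ for $|X|\le1$. The series shows that $\Li_2(X)+\Li_2(-X)=\frac12\Li_2(X^2)$ and $\Li_2(-1)=-\pi^2/12$. We work in the sector
\[
D:=\{z\ne0:\ |\Im z|\le\pi\Re z\}.
\]
Logarithms and fractional powers take their principal values, and implied constants may depend on $t$.

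\begin{lemma}\label{lem:prod}
Let $q=e^{-z}$, and suppose that $|X|\le\frac12$ or $X=-1$. As $z\to0$ in $D$, uniformly in $X$,
\[
(Xq;q)_\infty=(1-X)^{-1/2}e^{-\Li_2(X)/z}\big(1+O(z)\big),\qquad
(Xq;q^2)_\infty=e^{-\Li_2(X)/(2z)}\big(1+O(z)\big).
\]
\end{lemma}

\begin{proof}
Let $f(u)=\Log(1-Xe^{-uz})$ for $u\ge0$. With $\{u\}$ the fractional part of $u$, the trapezoidal rule reads
\[
\sum_{j\ge1}f(j)=\int_0^\infty f(u)\,du-\frac{f(0)}2+\frac12\int_0^\infty\{u\}(1-\{u\})f''(u)\,du .
\]
Termwise integration shows that the first integral is $-\Li_2(X)/z$. Next, $|1-Xe^{-\zeta}|$ is bounded away from $0$ for $\zeta\in\overline D$. This is clear if $|X|\le\frac12$, and for $X=-1$ the function has no zero in $\overline D$ and tends to $1$ at infinity. Hence
\[
f''(u)=-\frac{z^2Xe^{-uz}}{(1-Xe^{-uz})^2}=O\big(|z|^2e^{-u\Re z}\big),
\]
so the last integral is $O(z)$. This proves the first formula. The second follows from $(Xq;q^2)_\infty=(Xq;q)_\infty/(Xq^2;q^2)_\infty$.
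\end{proof}

\section{Generating functions}\label{sec:gen}

\subsection{The generating function \texorpdfstring{$G_\eps(w;q)$}{G}}

By a {\it move} we mean one of the following operations on a strict partition:
\begin{enumerate}
\item[(a)] delete $j+t$ and insert $j$, for some $j\ge1$;
\item[(b)] delete $j$ and $t-j$, for some $1\le j\le m$;
\item[(c)] delete $t$;
\item[(d)] delete $t/2$ (only for even $t$).
\end{enumerate}
A move $e$ lowers the size by $|e|=t$, except in type (d), where $|e|=t/2$. Let $M^-(\la)$ be the set of moves that can be made on $\la$: the integers to be deleted are parts, and any integer to be inserted is not. Let $M^+(\la)$ be the set of moves that can be undone on $\la$. Both sets are finite.

\begin{lemma}\label{lem:count}
For any weights $y_e$ attached to the moves,
\[
\sum_{\la\text{ strict}}q^{|\la|}\prod_{e\in M^-(\la)}(1+y_e)=\sum_{\la\text{ strict}}q^{|\la|}\prod_{e\in M^+(\la)}\big(1+y_eq^{|e|}\big).
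\]
\end{lemma}

\begin{proof}
Each positive integer is deleted by exactly one move and inserted by exactly one move. Since the moves in $M^-(\la)$ delete only parts and insert only non-parts, no two of them involve a common integer. The same holds for $M^+(\la)$, with parts and non-parts exchanged.

So any subset $S\subseteq M^-(\la)$ can be made simultaneously. The result is a strict partition $\mu$ with $S\subseteq M^+(\mu)$ and $|\la|=|\mu|+\sum_{e\in S}|e|$. Conversely, any subset of $M^+(\mu)$ can be undone simultaneously. Thus $(\la,S)\mapsto(\mu,S)$ is a bijection, and both sides equal $\sum_{(\la,S)}q^{|\la|}\prod_{e\in S}y_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The set $M^-(\la)$ has $r$ moves of types (a) and (b), $\xi_t$ of type (c), and $\xi_{t/2}$ of type (d). The corresponding numbers for $M^+(\la)$ are
\[
r^+:=\sum_{j\ge1}\xi_j(1-\xi_{j+t})+\sum_{j=1}^m(1-\xi_j)(1-\xi_{t-j}),\qquad 1-\xi_t,\qquad \delta-\xi_{t/2}.
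\]
The difference $r^+-r$ telescopes:
\[
r^+-r=\sum_{j\ge1}(\xi_j-\xi_{j+t})+\sum_{j=1}^m(1-\xi_j-\xi_{t-j})=m+\xi_t+\xi_{t/2}.
\]
In Lemma~\ref{lem:count}, give weight $-w^2$ to types (a) and (b), weight $-\eps w^2$ to type (c), and weight $w$ to type (d). The left side is then $G_\eps(w;q)$. With $p=q^{t/2}$, the product on the right side is
\begin{multline*}
(1-w^2p^2)^{r+m+\xi_t+\xi_{t/2}+\eps(1-\xi_t)}(1+wp)^{\delta-\xi_{t/2}}\\
=(1-w^2p^2)^{m+\eps}(1+wp)^\delta\cdot(1-w^2p^2)^{r+(1-\eps)\xi_t}(1-wp)^{\xi_{t/2}}.
\end{multline*}
Therefore
\begin{equation}\label{eq:func}
G_\eps(w;q)=(1-w^2p^2)^{m+\eps}(1+wp)^\delta\,G_{1-\eps}(-wp;q).
\end{equation}
We iterate \eqref{eq:func} in formal power series in $q^{1/2}$. The $k$-th step contributes $(1-w^2q^{tk})^m(1-w(-p)^k)^\delta$, and one more factor $1-w^2q^{tk}$ when $k\equiv\eps\pmod2$. The remaining series has first argument $(-p)^kw$, so it tends to $G_0(0;q)=G_1(0;q)=(-q;q)_\infty$. This gives the stated product.
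\end{proof}

\subsection{The generating functions of \texorpdfstring{$n_t$ and $\widehat n_t$}{the hook counts}}\label{subsec:hookgen}

Given $x\ne-1$, choose $w$ with $w^2=1-x^2$ and put $\rho=w/(1+x)$. Then $\rho w=1-x$, so for $\xi\in\{0,1\}$ we have
\[
x^\xi=\frac{x+x^{2\xi}}{1+x},\qquad x^\xi=\frac12\sum_\pm(1\mp\rho)(1\pm w)^\xi,\qquad 1=\frac12\sum_\pm(1\pm w)^\xi .
\]
We apply the first identity to $\xi_t$ and the other two to $\xi_{t/2}$. Summing over the strict partitions of $n$ and using Lemma~\ref{lem:hooks}, we get
\begin{align}
\sum_{|\la|=n}x^{n_t(\lala)}&=\frac1{2(1+x)}\sum_\pm(1\mp\rho)\big(x\,g_0(n;\pm w)+g_1(n;\pm w)\big),\label{eq:n}\\
\sum_{|\la|=n}x^{2\widehat n_t(\lala)}&=\frac12\sum_\pm g_1(n;\pm w).\label{eq:nhat}
\end{align}

\begin{remark}
Multiply by $q^{2n}$, sum over $n$, and insert Theorem~\ref{thm:gen}. Then \eqref{eq:nhat} becomes \cite[Theorem 1.2]{CKKY}, with $x^2$ in place of $x$. Likewise \eqref{eq:n} becomes \cite[Theorem 1.1]{CKKY}, in view of $x(1\mp\rho)=(1\pm\rho)(1\mp w)$.
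\end{remark}

\section{Asymptotics of the generating functions}\label{sec:asym}

For $|w|\le\frac12$, define
\[
\gamma=\gamma(w):=\Big(\frac{\pi^2}{12}-\frac12\Li_2(w^2)\Big)^{1/2},\qquad
a_\eps(w):=2^{-1/2}(1-w^2)^{(\eps-1-m)/2}(1-w)^{-\delta/2}.
\]

\begin{lemma}\label{lem:arcs}
Let $|w|\le\frac12$ and $q=e^{-z}$, where $z=\beta+i\phi$ with $\beta>0$ and $|\phi|\le\pi$.
\begin{enumerate}
\item As $z\to0$ in $D$, we have $G_\eps(w;q)=a_\eps(w)e^{\gamma^2/z}(1+O(z))$, uniformly in $w$.
\item If $z\notin D$, then $|G_\eps(w;q)|\le\exp\big((\frac34+t|w|)/\beta\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $L=\Li_2(w^2)$, and note that $(-wq^{t/2};-q^{t/2})_\infty=(-wq^{t/2};q^t)_\infty(wq^t;q^t)_\infty$. By Lemma~\ref{lem:prod}, the four factors in Theorem~\ref{thm:gen} are, up to factors $1+O(z)$,
\[
2^{-\frac12}e^{\frac{\pi^2}{12z}},\qquad
(1-w^2)^{-\frac m2}e^{-\frac{mL}{tz}},\qquad
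(1-w^2)^{\frac{\eps-1}2}e^{-\frac L{2tz}},\qquad
(1-w)^{-\frac\delta2}e^{-\frac{\delta L}{2tz}}.
\]
Their product is $a_\eps(w)e^{\gamma^2/z}$, because $2m+1+\delta=t$.

(2) Here $|\phi|>\pi\beta$, so $|e^z-1|\ge2|\sin(\phi/2)|\ge2|\phi|/\pi>2\beta$. The inequality $|1+\zeta|^2\le\exp(2\Re\zeta+|\zeta|^2)$, applied to each $\zeta=q^j$, gives
\[
\log|(-q;q)_\infty|\le\Re\frac1{e^z-1}+\frac1{2(e^{2\beta}-1)}\le\frac1{2\beta}+\frac1{4\beta}=\frac3{4\beta}.
\]
Each of the other $m+1+\delta\le t$ infinite products has modulus at most $\prod_{j\ge1}(1+|w|e^{-j\beta})\le e^{|w|/\beta}$.
\end{proof}

\section{Asymptotics of \texorpdfstring{$g_\eps(n;w)$}{the coefficients}}\label{sec:coeff}

\begin{proposition}\label{prop:coeff}
There is an $\eta>0$ such that, uniformly for complex $w$ with $|w|\le\eta$,
\[
g_\eps(n;w)=\frac{a_\eps(w)\sqrt\gamma}{2\sqrt\pi\,n^{3/4}}\,e^{2\gamma\sqrt n}\big(1+O(n^{-1/2})\big)\qquad(n\to\infty).
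\]
\end{proposition}

\begin{proof}
Since $\gamma(0)^2=\pi^2/12>3/4$, we can choose $0<\eta\le\frac12$ so that
\begin{equation}\label{eq:eta}
\tfrac34+t|w|<(\Re\gamma)^2\quad\text{and}\quad|\Im\gamma|\le\Re\gamma\qquad\text{for }|w|\le\eta .
\end{equation}
Below, $\kappa>0$ is a sufficiently small constant independent of $n$ and $w$. Take $\beta=\Re\gamma/\sqrt n$ in Cauchy's formula
\[
g_\eps(n;w)=\frac1{2\pi}\int_{-\pi}^{\pi}G_\eps(w;e^{-z})e^{nz}\,d\phi,\qquad z=\beta+i\phi .
\]
For $z\notin D$, Lemma~\ref{lem:arcs}(2) and \eqref{eq:eta} bound the integrand by
\[
\exp\Big(\sqrt n\,\Big(\frac{3/4+t|w|}{\Re\gamma}+\Re\gamma\Big)\Big)\le\big|e^{2\gamma\sqrt n}\big|\,e^{-\kappa\sqrt n},
\]
so this part of the integral is absorbed in the error term.

For $z\in D$, write $z=\zeta/\sqrt n$ with $\zeta=\gamma+i\tau n^{-1/4}$. The real variable $\tau$ ranges over an interval $J$, which contains all $\tau$ with $|\tau|\le n^{1/4}\Re\gamma$ by \eqref{eq:eta}. We have the exact identity $\gamma^2/z+nz=2\gamma\sqrt n-\tau^2/\zeta$. By Lemma~\ref{lem:arcs}(1), this part of the integral contributes
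\begin{equation}\label{eq:major}
\frac{a_\eps(w)e^{2\gamma\sqrt n}}{2\pi n^{3/4}}\int_Je^{-\tau^2/\zeta}\big(1+O(n^{-1/2})\big)\,d\tau .
\end{equation}
On the segment $\{\zeta\in D:\Re\zeta=\Re\gamma\}$, which contains $\gamma$, we have $|\zeta|\ge\kappa$ and $\Re(1/\zeta)\ge\kappa$. Hence $|e^{-\tau^2/\zeta}|\le e^{-\kappa\tau^2}$, and Taylor's formula in $\zeta$ along this segment gives
\[
e^{-\tau^2/\zeta}=e^{-\tau^2/\gamma}\Big(1+\frac{i\tau^3}{\gamma^2n^{1/4}}\Big)+O\big(n^{-1/2}(\tau^4+\tau^6)e^{-\kappa\tau^2}\big).
\]
The integral of the main term may be extended from $J$ to $\mathbb R$ with an exponentially small error, and its odd part then integrates to zero. So the integral in \eqref{eq:major} equals $\sqrt{\pi\gamma}+O(n^{-1/2})$, as required.
\end{proof}

\section{Proof of Theorems~\ref{thm:normal} and~\ref{thm:shift}}\label{sec:normal}

We prove the two theorems together. Let $Y$ denote $N_{t,2n}$ or $2\widehat N_{t,2n}$.

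\subsection{The moment generating function}

Let $s$ lie in a small fixed complex disc about $0$. Put $x=e^s$, and take $w$ and $\rho$ as in Section~\ref{subsec:hookgen}. The function
\[
U(s):=\frac{\gamma(\pm w)}{\gamma(0)}=\Big(1-\frac6{\pi^2}\Li_2(1-e^{2s})\Big)^{1/2}
\]
is holomorphic in the disc. The number of strict partitions of $n$ is $g_\eps(n;0)$, and $1\mp w=\frac{1+x}2(1\mp\rho)^2$. So Proposition~\ref{prop:coeff} gives, uniformly in $s$,
\[
\frac{g_\eps(n;\pm w)}{g_\eps(n;0)}=x^{\eps-1-m}\Big(\frac{1+x}2\Big)^{-\delta/2}(1\mp\rho)^{-\delta}\,U(s)^{1/2}e^{\pi\sqrt{n/3}\,(U(s)-1)}\big(1+O(n^{-1/2})\big).
\]
We substitute this in \eqref{eq:n} and \eqref{eq:nhat}. The sums over the signs are
\[
\frac12\sum_\pm(1\mp\rho)^{1-\delta}=1\qquad\text{and}\qquad\frac12\sum_\pm(1\mp\rho)^{-\delta}=(1-\rho^2)^{-\delta}=\Big(\frac{1+x}{2x}\Big)^{\delta}.
\]
They stay away from zero, so the relative error is preserved, and
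\begin{equation}\label{eq:mgf}
\E e^{sY}=e^{-\alpha s}\Big(\frac{1+e^s}2\Big)^{\nu}U(s)^{1/2}e^{\pi\sqrt{n/3}\,(U(s)-1)}\big(1+O(n^{-1/2})\big),
\end{equation}
where
\[
(\alpha,\nu)=\begin{cases}(m,\,-1-\delta/2)&\text{if }Y=N_{t,2n},\\ (m+\delta,\,\delta/2)&\text{if }Y=2\widehat N_{t,2n}.\end{cases}
\]

The last factor in \eqref{eq:mgf} is holomorphic in $s$, since it is the quotient of $\E e^{sY}$ by a nonvanishing holomorphic function. For large $n$, its logarithm $R_n(s)$ is therefore holomorphic and uniformly $O(n^{-1/2})$. The cumulant generating function of $Y$ is
\begin{equation}\label{eq:cgf}
K_n(s)=\pi\sqrt{\frac n3}\,\big(U(s)-1\big)+\frac12\Log U(s)-\alpha s+\nu\Log\frac{1+e^s}2+R_n(s).
\end{equation}
By Cauchy's estimates, $R_n'(0)$ and $R_n''(0)$ are $O(n^{-1/2})$.

\subsection{Mean, variance, and normality}

We have $\Log\frac{1+e^s}2=\frac s2+\frac{s^2}8+O(s^3)$ and $\Li_2(1-e^{2s})=-2s-s^2+O(s^3)$. The latter gives
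\begin{align*}
U(s)-1&=\frac{6}{\pi^2}\,s+\frac{6(\pi^2-6)}{\pi^4}\,\frac{s^2}2+O(s^3),\\
\frac12\Log U(s)&=\frac{3}{\pi^2}\,s+\Big(\frac3{\pi^2}-\frac{36}{\pi^4}\Big)\frac{s^2}2+O(s^3).
\end{align*}
Reading off $K_n'(0)$ and $K_n''(0)$ from \eqref{eq:cgf}, we obtain
\begin{align*}
\E Y&=\frac{2\sqrt{3n}}\pi+\frac3{\pi^2}+\frac\nu2-\alpha+O(n^{-1/2}),\\
\Var Y&=\frac{2(\pi^2-6)}{\pi^3}\sqrt{3n}-\frac{36}{\pi^4}+\frac3{\pi^2}+\frac\nu4+O(n^{-1/2}).
\end{align*}
For $Y=N_{t,2n}$ we have $\frac\nu2-\alpha=-\frac t2+\frac\delta4$ and $\frac\nu4=-\frac14-\frac\delta8$, which are the values in Theorem~\ref{thm:normal}. For $Y=2\widehat N_{t,2n}$ we have $\frac\nu2-\alpha=-\frac t2+\frac12-\frac\delta4$ and $\frac\nu4=\frac\delta8$. Dividing the mean by $2$ and the variance by $4$ gives the values in Theorem~\ref{thm:shift}.

Finally, let $\sigma=\sqrt{\Var Y}$, so that $\sigma\asymp n^{1/4}$. Since $K_n(s)=O(\sqrt n)$ on a fixed disc, Cauchy's estimates give
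\[
K_n(s)=s\,\E Y+\tfrac12\sigma^2s^2+O\big(\sqrt n\,|s|^3\big)
\]
on the disc of half the radius. Taking $s=i\theta/\sigma$ for a fixed real $\theta$, we find
\[
\E e^{i\theta(Y-\E Y)/\sigma}=\exp\big(-\tfrac12\theta^2+O(|\theta|^3n^{-1/4})\big)\longrightarrow e^{-\theta^2/2}.
\]
By L\'evy's continuity theorem, $Y$ is asymptotically normal. This proves both theorems. \qed

\end{document}
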